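\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}

\title[Planar symmetry without monotonicity]{Ground states and exterior overdetermined problems in the plane without monotonicity of the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of $-\Delta u=f(u)$ vanishing at infinity, in the plane or in a planar exterior domain with overdetermined boundary conditions. No rate of decay is prescribed, and $f$ is any locally Lipschitz function. We prove that the domain and the solution are radial if and only if $\{u>t\}$ has $o(t^{-2})$ connected components as $t\to0^+$. This covers every solution with finitely many local maxima.

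We also prove that all solutions are radial when the primitive of $f$ does not change sign near $0$, and for a class of oscillating nonlinearities which contains $t^2\sin(1/t)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the radial symmetry of positive solutions of semilinear equations which vanish at infinity. The standard results, both in the whole space and for exterior overdetermined problems, require that the nonlinearity be non-increasing near zero, or that the solution satisfy a quantitative condition at infinity. We give planar symmetry theorems which require neither.

Throughout, $f:[0,+\infty)\to\R$ is locally Lipschitz continuous and
\[
F(t):=\int_0^t f(\tau)\,d\tau .
\]
We begin with two model statements, which follow from the theorems of Section~\ref{sub: general}. The first one is about \emph{ground states}.

\begin{theorem}\label{thm: model 1}
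Let $u\in\mathcal C^2(\R^2)$ satisfy
\[
\begin{cases}
-\Delta u=f(u),\quad u>0 & \text{in $\R^2$}\\
u(x)\to0 & \text{as $|x|\to+\infty$.}
\end{cases}
\]
Suppose that $u$ has finitely many local maximum points, or that $F$ does not change sign in a right neighborhood of $0$. Then $u$ is radially symmetric and radially decreasing about some point.
\end{theorem}

The second one is about \emph{exterior domains}. Here and below $G\subset\R^2$ is a bounded open set of class $\mathcal C^2$, with components $G_1,\dots,G_k$. We assume that $\Omega:=\R^2\setminus\overline G$ is connected, and $\nu$ is the unit normal on $\pa G$ pointing into $\Omega$.

\begin{theorem}\label{thm: model 2}
Let $G\neq\emptyset$, and let $u\in\mathcal C^2(\overline\Omega)$ satisfy
\[
\begin{cases}
-\Delta u=f(u),\quad u>0 & \text{in $\Omega$}\\
u=a>0,\quad \pa_\nu u=\alpha\le0 & \text{on $\pa G$}\\
u(x)\to0 & \text{as $|x|\to+\infty$.}
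\end{cases}
\]
Suppose that $u$ has finitely many local maximum points in $\Omega$, or that $F$ does not change sign in a right neighborhood of $0$. Then $G$ is a disc, and $u$ is radially symmetric and radially decreasing about its centre.
\end{theorem}

Under the first alternative nothing is asked of $f$ beyond Lipschitz continuity. Solutions may then have infinite energy and decay arbitrarily slowly; see Section~\ref{sec: existence}.
\medskip

We recall the closest earlier work. After J. Serrin's use of moving planes in bounded domains \cite{Serrin}, the symmetry of ground states was proved by B. Gidas, W.-M. Ni and L. Nirenberg \cite{GNN}, and by C. Li \cite{Li}, under conditions on $f$ near $0$ and on the decay of $u$. Y. Li and W.-M. Ni \cite{LiNi} showed that no rate of decay is needed if
\begin{equation}\label{mono}
\text{$f$ is non-increasing in a right neighborhood of $0$.}
\end{equation}
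See \cite{AvilaBrock,FMR} for later developments. For exterior overdetermined problems, \eqref{mono} is the hypothesis of W. Reichel \cite{Reichel}, of B. Sirakov \cite{Sirakov}, and, for the fractional Laplacian, of N. Soave and E. Valdinoci \cite{SV}, whose paper is our starting point. A. Aftalion and J. Busca \cite{AftBus} treated some increasing nonlinearities, among them a range of powers in dimension at least three. In all these results the hypothesis on $f$ serves to start a reflection procedure from infinity.

The continuous Steiner symmetrization of F. Brock \cite{Brock} needs no monotonicity of $f$, and it has been applied to overdetermined problems in \cite{Brock2,CWZ}. In unbounded domains it calls for integrability or decay conditions. Related questions arise for steady planar Euler flows, where $f$ is not prescribed. F. Hamel and N. Nadirashvili \cite{HN}, and F. De Regibus, F. Esposito and D. Ruiz \cite{DER}, obtained symmetry by combining a restriction on the critical points with, respectively, asymptotic conditions on the velocity and finiteness of the energy.

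\subsection{The general setting}\label{sub: general}

As in \cite{Sirakov}, we let both boundary data depend on the component of $G$:
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=f(u),\quad u>0 & \text{in $\Omega$}\\
u=a_i>0,\quad \pa_\nu u=\alpha_i\le0 & \text{on $\pa G_i$, $i=1,\dots,k$}\\
u(x)\to0 & \text{as $|x|\to+\infty$.}
\end{cases}
\end{equation}
We allow $G=\emptyset$, which is the case of ground states. Solutions belong to $\mathcal C^2(\overline\Omega)$ and are extended by $u=a_i$ in $G_i$. A solution is called \emph{radial} if, for some $x_0$, the set $G$ is empty or a disc centred at $x_0$, and $u$ is a strictly decreasing function of $|x-x_0|$ in $\Omega$.

Let $N(t)$ be the number of connected components of $\{u>t\}$. Our first main result holds for every $f$.

\begin{theorem}\label{thm: main 1}
Let $f$ be locally Lipschitz and let $u$ solve \eqref{pb}. The following are equivalent:
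\begin{itemize}
\item[($i$)] $u$ is radial;
\item[($ii$)] $t^2N(t)\to0$ as $t\to0^+$ through regular values of $u$;
\item[($iii$)] $\displaystyle\limsup_{R\to+\infty}\frac1R\int_{B_R}F(u)\,dx\ge0$.
\end{itemize}
\end{theorem}

The second one makes no assumption on the solution. We set
\[
F^*(t):=\max_{[0,t]}F,\qquad \|g\|_t:=\max_{[0,t]}|g| .
\]

\begin{theorem}\label{thm: main 2}
Let $f$ be locally Lipschitz and satisfy one of the following conditions:
\begin{itemize}
\item[(F1)] $F\le0$ in a right neighborhood of $0$;
\item[(F2)] $F\ge0$ in a right neighborhood of $0$;
\item[(F3)] $F^*(t)>0$ for every $t>0$, and $\displaystyle\liminf_{t\to0^+}\frac{t^3\,\|f\|_t\,\|F\|_t}{F^*(t)^2}=0$.
\end{itemize}
Then every solution of \eqref{pb} is radial.
\end{theorem}

\begin{remark}
If \eqref{pb} has a solution then $f(0)=0$, so that \eqref{mono} implies (F1). Thus Theorem~\ref{thm: main 2} contains the theorems proved under \eqref{mono} in \cite{LiNi,Reichel,Sirakov}, as far as problem \eqref{pb} in the plane is concerned. Condition (F3) holds for
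\[
t^q\sin(\log t)\quad(q\ge1),\qquad t^q\sin(1/t)\quad(q\ge2),\qquad e^{-1/t}\sin(1/t),
\]
for which the quotient is $O(t^2)$, $O(t)$ and $O(t)$, respectively.
\end{remark}

\begin{remark}
We expect every solution of \eqref{pb} to be radial for every locally Lipschitz $f$, but we do not prove this. The case left open is the one where $F$ changes sign in every right neighborhood of $0$, (F3) fails, and moreover $N(t_j)\ge c\,t_j^{-2}$ for some $c>0$ and $t_j\to0^+$. Our proofs use the dimension two and the locality of the operator, so they do not cover the fractional problem of \cite{SV}.
\end{remark}

We do not move planes. The stress-energy tensor of $u$ has a potential $\Phi:\R^2\to\R^2$, whose increment between two points measures the force across any curve joining them. By means of a monotone lower envelope of $u$, we show that a nonradial solution is under a fixed amount of tension, which persists up to infinity. We then bound the force across suitable large closed curves. For Theorem~\ref{thm: main 1} these are level curves of $P=\frac12|\nabla u|^2+F(u)$. Along them the direction of $\nabla u$ turns monotonically, and the tension is controlled by a winding number, whatever the length of the curve.

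Several ingredients have precedents. Conservation of the force is the Hamiltonian identity of \cite{Gui}, and its potential appears in \cite{Smyrnelis}. The envelope argument is close in spirit to continuous Steiner symmetrization \cite{Brock,CHVY}, and it uses monotonicity to estimate boundary terms as in \cite{AC}. The angle of $\nabla u$ was exploited in \cite{Farina,GXX}.

\subsection{Outline of the paper}
Section~\ref{sec: prelim} introduces $\Phi$. The force inequality is proved in Section~\ref{sec: force}. Theorems~\ref{thm: main 1} and~\ref{thm: main 2} are proved in Sections~\ref{sec: main 1} and~\ref{sec: main 2}, and Section~\ref{sec: existence} gives examples.

\section{Definitions and preliminaries}\label{sec: prelim}

From now on $u$ solves \eqref{pb}, and $L>0$ is a Lipschitz constant of $f$ on $[0,\max u]$. The subscripts $1,2$ on scalar functions denote partial derivatives. We put $a_*:=\min_i a_i$, with $a_*=+\infty$ if $G=\emptyset$.

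\subsection{Regularity results}
By elliptic regularity \cite{GT}, $u\in W^{3,q}_{\loc}(\Omega)$ for all $q<+\infty$, and $D^2u$ is bounded in $\Omega$. Translating $u$ to infinity and passing to the limit in distributions, we find $f(0)=0$. Hence
\begin{equation}\label{fF}
|f(t)|\le Lt,\qquad |F(t)|\le Lt^2/2\qquad\text{for $0\le t\le\max u$.}
\end{equation}
The Harnack inequality and the interior gradient estimate near infinity, together with the positivity of $u$ on compact sets, give
\begin{equation}\label{grad}
|\nabla u|\le C_0u\qquad\text{a.e. in $\R^2$.}
\end{equation}
The singular part of the distributional Hessian of $u$ in $\R^2$ is $\alpha_i\,\nu\otimes\nu\,\Ha^1$ on $\pa G_i$. Since $\alpha_i\le0$, the function $u$ is \emph{semiconcave}, that is, $D^2u\le CI$ in distributions.

We use two classical facts. First, a semiconcave function has a second order expansion at almost every point, and the first and second derivatives of its mollifications converge almost everywhere to those of the expansion \cite[Chapter 6]{EG}. Second, if $z\in W^{2,2}_{\loc}$ satisfies $|\Delta z|\le L|z|$ in a connected open set and vanishes in a disc, then $z\equiv0$ \cite[Theorem 17.2.6]{Hor}.

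\subsection{The force map}
Let
\[
\mathcal F:=F(u)+\frac12\sum_i\alpha_i^2\,\chi_{G_i},\qquad P:=\frac12|\nabla u|^2+\mathcal F .
\]
By the boundary conditions, $P$ extends continuously across $\pa G$.

\begin{lemma}\label{lem: Phi}
There is a Lipschitz map $\Phi=(\Phi^1,\Phi^2):\R^2\to\R^2$, of class $\mathcal C^1$ in $\Omega$, such that
\begin{equation}\label{DPhi}
D\Phi=P\,I-\nabla u\otimes\nabla u .
\end{equation}
In particular, $\dv\Phi=2\mathcal F$.
\end{lemma}

\begin{proof}
In $\Omega$ the curl of the first row of the matrix in \eqref{DPhi} is
\[
\pa_1(-u_1u_2)-\pa_2(P-u_1^2)=-u_2(\Delta u+f(u))=0,
\]
and the second row is analogous. The matrix is constant in each $G_i$. On both sides of $\pa G$ it maps the unit tangent $\tau$ to $P\tau$. Hence its rows are bounded and curl free in $\R^2$.
\end{proof}

For $A\neq B$ we define
\[
J(A,B):=\big(\Phi(B)-\Phi(A)\big)\cdot\frac{B-A}{|B-A|}.
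\]
Negative values of $J$ correspond to tension across the segment $[A,B]$. We also set, for a nonnegative Lipschitz function $z$,
\[
Q(z)=\big(Q^1(z),Q^2(z)\big):=\Big(z_1z_2,\ \frac{z_2^2-z_1^2}2+F(z)\Big).
\]
If $z$ is of class $\mathcal C^2$, then
\begin{equation}\label{divQ}
\dv Q(z)=z_2\big(\Delta z+f(z)\big).
\end{equation}
Moreover, by \eqref{DPhi},
\begin{equation}\label{PhiQ}
\pa_1\Phi^1=Q^2(u)+\frac12\sum_i\alpha_i^2\,\chi_{G_i}\qquad\text{in $\R^2\setminus\pa G$.}
\end{equation}

\section{The force inequality}\label{sec: force}

This section is devoted to the following statement.

\begin{proposition}\label{prop: force}
For all $A\neq B$,
\begin{equation}\label{force 1}
J(A,B)\le C_0\big(u(A)^2+u(B)^2\big).
\end{equation}
If $u$ is not radial, there exist $x_*\in\R^2$, $\delta>0$ and a non-empty open arc $\Sigma\subset\mathbb S^1$ such that
\begin{equation}\label{force 2}
J(A,B)\le C_0\big(u(A)^2+u(B)^2\big)-2\delta
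\end{equation}
whenever $A=x_*-r e$ and $B=x_*+r'e$, with $e\in\Sigma$ and $r,r'\ge1$.
\end{proposition}

Given a line $T$, we choose coordinates in which $T=\{x_2=0\}$. We write $H:=\{x_2>0\}$, $\bar x:=(x_1,-x_2)$ and $\bar u(x):=u(\bar x)$. The \emph{envelope} of $u$ relative to $T$ is
\[
w(x):=\min_{|\lambda|\le1}u(x_1,\lambda x_2).
\]
It is semiconcave, being a minimum of uniformly semiconcave functions. Similarly, $\log w$ is $C_0$-Lipschitz by \eqref{grad}. Thus $w=u$ on $T$, and
\begin{equation}\label{w}
0<w\le\min\{u,\bar u\},\qquad w_2\le0,\qquad|\nabla w|\le C_0w\qquad\text{a.e. in $H$.}
\end{equation}

\begin{lemma}\label{lem: measure}
The distribution $\mu:=\dv Q(w)$ is a nonnegative measure in $H$.
\end{lemma}

\begin{proof}
We first show that, with pointwise derivatives,
\begin{equation}\label{pointwise}
w_2\big(\Delta w+f(w)\big)\ge0\qquad\text{a.e. in $H$.}
\end{equation}
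Let $w$ have a second order expansion at $x\in H$, with $w_2(x)<0$ and $x,\bar x\notin\pa G$. The minimum defining $w(x)$ is not attained at any $|\lambda|<1$, since otherwise $w(x_1,\cdot)$ would be constant on $[|\lambda|x_2,x_2]$. So $u$ or $\bar u$ touches $w$ from above at $x$; say that $u$ does. Then $\nabla u(x)=\nabla w(x)\neq0$, whence $x\in\Omega$, and
\[
\Delta w(x)\le\Delta u(x)=-f(w(x)).
\]
This proves \eqref{pointwise}.

Let $w^\eps$ be the mollifications of $w$. On a compact subset of $H$, for small $\eps$, we have $-C\le w^\eps_2\le0$ and $\Delta w^\eps\le C$. By \eqref{divQ}, the functions $\dv Q(w^\eps)$ are uniformly bounded from below there, and they converge a.e. to the left hand side of \eqref{pointwise}. For $0\le\varphi\in\mathcal C_c^\infty(H)$, dominated convergence and Fatou's lemma give
\[
-\int Q(w)\cdot\nabla\varphi=\lim_{\eps\to0^+}\int\varphi\,\dv Q(w^\eps)\ge0.\qedhere
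\]
\end{proof}

We call $T$ \emph{admissible} if, for a.e. $x_1$, the point $(x_1,0)$ neither lies on $\pa G$ nor is the midpoint of a component of $G\cap(\{x_1\}\times\R)$. By Sard's theorem, almost every vertical line is transversal to $\pa G$, and so contains finitely many such points. By Fubini's theorem, almost every line of any given direction is admissible.

\begin{lemma}\label{lem: flux}
Let $T$ be admissible, let $A=(A_1,0)$ and $B=(B_1,0)$ with $A_1<B_1$, and let $\Pi:=(A_1,B_1)\times(0,+\infty)$. Then
\[
J(A,B)+\mu\big(\Pi\cap\{w<a_*\}\big)\le C_0\big(u(A)^2+u(B)^2\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(x_1)\ge0$ be Lipschitz with compact support. Let $\eta=\eta(x_2)$ be the piecewise affine function equal to $1$ on $[2\eps,h]$ and to $0$ outside $[\eps,h+1]$. Then
\[
\int\zeta\eta\,d\mu+\frac1\eps\int_{\{\eps<x_2<2\eps\}}\zeta\,Q^2(w)
=\int_{\{h<x_2<h+1\}}\zeta\,Q^2(w)-\int\zeta'\eta\,w_1w_2 .
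\]
The first term on the right tends to $0$ as $h\to+\infty$, by \eqref{w}. For the second one we note that, for a.e. $x_1$,
\[
\int_0^{+\infty}|w_1w_2|\,dx_2\le-C_0\int_0^{+\infty}w\,w_2\,dx_2=\frac{C_0}2\,u(x_1,0)^2 .
\]
Now fix $x_1$ with $(x_1,0)\notin\pa G$. If $w$ is differentiable at $x=(x_1,x_2)$, with $x_2$ small, and $\lambda$ realizes the minimum, then $\nabla w(x)=(u_1,\lambda u_2)(x_1,\lambda x_2)$. Either $|\lambda|=1$ or $u_2(x_1,\lambda x_2)=0$, and in both cases $Q^2(w)(x)=Q^2(u)(x_1,\lambda x_2)$. By dominated convergence, the second term on the left tends to $\int_T\zeta\,Q^2(u)$ as $\eps\to0^+$. Letting finally $\zeta$ increase to the indicator of $(A_1,B_1)$ through trapezoidal functions, we get
\begin{equation}\label{flux}
\mu(\Pi)+\int_{A_1}^{B_1}Q^2(u)(x_1,0)\,dx_1\le C_0\big(u(A)^2+u(B)^2\big).
\end{equation}

In view of \eqref{PhiQ} and \eqref{flux}, it remains to prove that
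\begin{equation}\label{fb}
\mu\big(\Pi\cap\{w\ge a_*\}\big)\ge\frac12\sum_i\alpha_i^2\,\Ha^1\big(G_i\cap[A,B]\big).
\end{equation}
Fix $i$ with $\alpha_i<0$. For $(x_1,0)\in G_i$, let $(-\xi^-,\xi^+)$ be the component containing $0$ of the vertical section of $G_i$. On an open set of full measure of such $x_1$, the vertical line is transversal to $\pa G$ and $\xi^+\neq\xi^-$.

Suppose that $\xi^+<\xi^-$. Since $u_2=\alpha_i\nu_2<0$ at $(x_1,\xi^+)$ on the side of $\Omega$, we have $w=u$ near this point. There $\mu$ is concentrated on $\pa G_i$, and it is given by the jump of $Q(u)\cdot\nu$:
\[
\mu=\frac12\alpha_i^2\,\nu_2\,d\Ha^1=\frac12\alpha_i^2\,dx_1 .
\]
If $\xi^-<\xi^+$, the same holds with $\bar u$ in place of $u$. So $\mu$ has density $\alpha_i^2/2$ with respect to $dx_1$ on the graph of $\min\{\xi^+,\xi^-\}$ over that open set. As $w=a_i$ on this graph, \eqref{fb} follows.
\end{proof}

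We say that $p=(p_1,p_2)\in H$ is a \emph{crease point} for $T$ if
\begin{gather*}
u(p)=\bar u(p)<a_*,\qquad u(p_1,s)>u(p)\quad\text{for $|s|<p_2$},\\
u_2(p)<0,\qquad\bar u_2(p)<0,\qquad\nabla u(p)\neq\nabla\bar u(p).
\end{gather*}

\begin{lemma}\label{lem: crease}
If no line has a crease point, then $u$ is radial.
\end{lemma}

\begin{proof}
\emph{Step 1) Reflection symmetry near infinity.} Let $K$ be a closed disc centred at the origin whose interior contains $\overline G$. Fix a direction, which we take as the $x_2$ direction. By Sard's theorem, $u(0,\cdot)$ has a regular value $t\in(0,\min_Ku)$. For $(x_1,\tau)$ in a small disc around $(0,t)$, the component of $\{u(x_1,\cdot)>\tau\}$ containing $0$ is an interval $(-b^-,b^+)$. By the implicit function theorem, $b^\pm$ are $\mathcal C^1$ functions of $(x_1,\tau)$ with $\pa_\tau b^\pm<0$. Let $m:=(b^+-b^-)/2$ be the midpoint.

For fixed $(x_1,\tau)$, consider $u$ and its reflection in the line $\{x_2=m(x_1,\tau)\}$. Their gradients at $(x_1,b^+)$ are
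\[
\frac{(-\pa_1b^+,1)}{\pa_\tau b^+}\qquad\text{and}\qquad\frac{(-\pa_1b^-,1)}{\pa_\tau b^-}.
\]
They must agree, since otherwise $(x_1,b^+)$ would be a crease point. Hence $\nabla b^+=\nabla b^-$, and $m$ is constant. If $\mathcal R$ is the reflection in $\{x_2=m\}$, it follows that $u=u\circ\mathcal R$ near $(0,b^+(0,t))$. This point lies in $\R^2\setminus(K\cup\mathcal RK)$, which is connected. By unique continuation, $u=u\circ\mathcal R$ outside $K\cup\mathcal RK$.

\emph{Step 2) Rotational symmetry.} For all small $t$ the set $\{u>t\}$ is invariant under $\mathcal R$, so its barycentre lies on the axis of $\mathcal R$. Using two orthogonal directions, we see that the barycentre is a fixed point $x_0$ for all small $t$. Hence the axes of all the reflections found in Step 1 pass through $x_0$, and $u$ depends only on $|x-x_0|$ outside a large disc. The angular derivative $z$ of $u$ about $x_0$ satisfies $|\Delta z|\le L|z|$, and so it vanishes in all of $\Omega$.

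Suppose that $\pa G_i$ is somewhere transversal to a circle centred at $x_0$. Then $u=a_i$ in an open subset of $\Omega$, so that $f(a_i)=0$ and $u\equiv a_i$ by unique continuation, which is absurd. Thus each component of $\pa G$ is a circle centred at $x_0$. Since $\Omega$ is connected, $G$ is empty or a disc centred at $x_0$.

\emph{Step 3) Monotonicity.} Write $u=U(|x-x_0|)$ for $|x-x_0|\ge r_0$, where $r_0\ge0$ is the radius of $G$; then $U'(r_0)\le0$. The function $U$ is constant on no interval, and $\frac12(U')^2+F(U)$ has derivative $-(U')^2/r$. So if $U'(r_1)=0$, then $F(U(r))<F(U(r_1))$ for all $r>r_1$. As $U\to0$, this forces $U(r)<U(r_1)$ for $r>r_1$. If $U'$ were positive somewhere, the last preceding zero of $U'$ would violate this property. Hence $U$ is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: force}]
Lemma~\ref{lem: flux} gives \eqref{force 1} on admissible lines, and the general case follows by continuity.

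If $u$ is not radial, some line $T$ has a crease point $p$. We choose coordinates with $T=\{x_2=0\}$ and $p=(0,p_2)$, and let $x_*$ be the origin. Take $\rho_1\in(0,p_2)$ such that, in the closed square of centre $p$ and side $2\rho_1$,
\[
u,\bar u<a_*,\qquad u_2,\bar u_2<0,\qquad\nabla u\neq\nabla\bar u .
\]
Then take $0<\rho<\min\{\rho_1,1\}$ so small that
\[
\max_{\overline{B_\rho(p)}}\max\{u,\bar u\}<\min\big\{u(x):\ |x_1|\le\rho,\ |x_2|\le p_2-\rho_1\big\}.
\]
These conditions imply that $w=\min\{u,\bar u\}$ in $B_\rho(p)$. On the curve $\{u=\bar u\}$, direct computation gives
\[
\big(Q(u)-Q(\bar u)\big)\cdot\nabla(u-\bar u)=\frac12\,|\nabla(u-\bar u)|^2\,(u_2+\bar u_2).
\]
Therefore
\[
\mu\big(B_\rho(p)\big)=\frac12\int_{\{u=\bar u\}\cap B_\rho(p)}|\nabla(u-\bar u)|\,|u_2+\bar u_2|\,d\Ha^1>0 .
\]

All the strict inequalities above persist uniformly when $u$ is composed with a rigid motion $\mathcal I$ close to the identity. The regular curve $\{u=\bar u\}$ then still passes close to $p$ and reaches $\pa B_\rho(p)$. Hence the corresponding measures give mass at least $2\delta$ to $B_\rho(p)$, with $\delta>0$ independent of $\mathcal I$. By Lemma~\ref{lem: flux}, inequality \eqref{force 2} holds for $A=\mathcal I(-r,0)$ and $B=\mathcal I(r',0)$, with $r,r'\ge1$, whenever $\mathcal I(T)$ is admissible. By continuity it holds for all $\mathcal I$ close to the identity, and in particular for small rotations about $x_*$.
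\end{proof}

The proposition will be used in the following form.

\begin{corollary}\label{cor: force}
Suppose that $u$ is not radial. Then:
\begin{itemize}
\item[($a$)] there are $\delta>0$ and a closed disc $K_*\supset\overline G$, centred at the origin, such that every Jordan curve enclosing $K_*$ contains two points $A,B$ with $J(A,B)\le-\delta$;
\item[($b$)] $\displaystyle\limsup_{R\to+\infty}\frac1R\int_{B_R}F(u)\,dx<0$.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $K_*\supset\overline G\cup B_1(x_*)$ so that $2C_0u^2\le\delta$ outside $K_*$, and fix $e\in\Sigma$. A Jordan curve enclosing $K_*$ meets both rays issuing from $x_*$ in the directions $\pm e$. Thus \eqref{force 2} gives ($a$).

By Lemma~\ref{lem: Phi}, the divergence theorem and Proposition~\ref{prop: force},
\[
\frac4R\int_{B_R(x_*)}\mathcal F\,dx=\int_{\mathbb S^1}J(x_*-Re,\,x_*+Re)\,d\Ha^1(e)\le o(1)-2\delta\,\Ha^1(\Sigma).
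\]
Replacing $\mathcal F$ with $F(u)$ and $B_R(x_*)$ with $B_R$ changes the integral over the disc by $o(R)$, because $F(u)\to0$ at infinity. This gives ($b$).
\end{proof}

\section{Radial symmetry for arbitrary nonlinearities}\label{sec: main 1}

The proof of Theorem~\ref{thm: main 1} splits according to whether (F1) holds or not.

\begin{lemma}\label{lem: F1}
If {\rm(F1)} holds, then $F(u(x))=o(1/|x|)$ as $|x|\to+\infty$, and $u$ is radial.
\end{lemma}

\begin{proof}
Let $W:=-F\ge0$ on $[0,2t_0]$, with $2t_0\le\max u$. For $t\le t_0$ we have $t-W'(t)/L\in[0,2t]$ by \eqref{fF}. Hence $0\le W(t-W'(t)/L)\le W(t)-W'(t)^2/(2L)$, which is Glaeser's inequality
\begin{equation}\label{glaeser}
|W'|\le\sqrt{2LW}\qquad\text{on $[0,t_0]$.}
\end{equation}
For large $r$, let
\[
M(r):=\max_{|x|\ge r}u=\sup\big\{u((r+s)e):\ s\ge0,\ e\in\mathbb S^1\big\}\le t_0 .
\]
This function is non-increasing and tends to $0$. Moreover $-M$ is semiconcave and $|M'|\le C_0M$.

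Suppose that $M$ has a second order expansion at $r$ and that $M'(r)<0$. Then the maximum is attained on $\{|x|=r\}$, and $M(|x|)$ touches $u$ from above at a maximum point. Therefore $M''+M'/r\ge W'(M)$ at $r$. It follows that $M'(M''-W'(M))\le-(M')^2/r$ almost everywhere. Mollifying and using Fatou's lemma as in Lemma~\ref{lem: measure}, we see that $E:=\frac12(M')^2-W(M)$ satisfies
\[
E'\le-\frac{(M')^2}r,\qquad\text{and hence}\qquad(r^2E)'\le-2rW(M),
\]
in distributions. Since $E\to0$, the first inequality gives $E\ge0$. The second one then gives $r^2E\le C$ and
\[
\omega(R):=\int_R^{+\infty}rW(M)\,dr\to0\qquad\text{as $R\to+\infty$.}
\]
In particular $|M'|\le\sqrt{2W(M)}+C/r$. For $|x|=R$ large, \eqref{glaeser} and the Cauchy--Schwarz inequality yield
\begin{align*}
0\le W(u(x))&\le\int_0^{M(R)}|W'(t)|\,dt\le C\int_R^{+\infty}\sqrt{W(M)}\,|M'|\,dr\\
&\le C\int_R^{+\infty}\Big(W(M)+\frac{\sqrt{W(M)}}r\Big)dr\le\frac CR\Big(\omega(R)+\sqrt{\omega(R)}\Big).
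\end{align*}
This is the first assertion. It implies $\int_{B_R}F(u)=o(R)$, so $u$ is radial by Corollary~\ref{cor: force}($b$).
\end{proof}

Suppose now that (F1) fails. For small $c>0$ we can define
\[
t_c:=\min\{t>0:\ F(t)=c\}.
\]
Then $F<c$ on $[0,t_c)$, and $t_c\to0$ as $c\to0^+$. By the equation, in $\Omega$ we have
\begin{equation}\label{gradP}
P_1=u_2u_{12}-u_1u_{22},\qquad P_2=u_1u_{12}-u_2u_{11}.
\end{equation}
Thus $\Delta P=-2\det D^2u$ is locally H\"older continuous, and $P\in\mathcal C^2(\Omega)$. By Sard's theorem, almost every $c$ is a regular value of $P$ in $\Omega$.

\begin{lemma}\label{lem: curve}
Assume that {\rm(F1)} fails, and let $K_*\supset\overline G$ be a closed disc. Let $c>0$ be a regular value of $P$ in $\Omega$ such that $t:=t_c<\min_{K_*}u$. Then $t$ is a regular value of $u$, and there is a Jordan curve $\gamma$ enclosing $K_*$ such that
\[
J(A,B)\ge-\sqrt{2L}\;t^2\big(2+2\pi N(t)\big)\qquad\text{for all distinct $A,B\in\gamma$.}
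\]
\end{lemma}

\begin{proof}
\emph{Step 1) The curve.} The set
\[
Z:=\{u\le t\}\cap\{P\ge c\}\subset\Omega
\]
is compact, because $P\to0$ at infinity. We claim that $\nabla u\neq0$ in $Z$. At a critical point in $Z$ we would have $c\le P=F(u)\le c$, and also $\nabla P=0$ by \eqref{gradP}. This contradicts the choice of $c$.

On $\{u=t\}$ we have $P\ge F(t)=c$. So this level set lies in $Z$, it is regular, and $P>c$ on it. Consequently $\pa Z$ is the disjoint union of $\{u=t\}$ and of
\[
\Lambda:=\{P=c\}\cap\{u<t\},
\]
and each of these consists of finitely many disjoint $\mathcal C^2$ Jordan curves. The compact set $Z\cup\{u\ge t\}$ has boundary $\Lambda$ and contains $K_*$ in its interior. Hence a component $\gamma$ of $\Lambda$ encloses $K_*$.

\emph{Step 2) The total turning of the gradient.} Near $Z$ let $n:=-\nabla u/|\nabla u|$, and write locally $n=(\cos\theta,\sin\theta)$. The closed form $d\theta$ is globally defined there and, by \eqref{gradP},
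\[
d\theta=\frac{u_1\,du_2-u_2\,du_1}{|\nabla u|^2}=\frac{P_2\,dx_1-P_1\,dx_2}{|\nabla u|^2}.
\]
We orient $\Lambda$ as part of $\pa Z$. Its unit tangent is $(P_2,-P_1)/|\nabla P|$, on which $d\theta$ takes the positive value $|\nabla P|/|\nabla u|^2$. By Stokes' theorem in $Z$,
\[
\int_\Lambda|dn|=\int_\Lambda d\theta=\int_{\pa\{u>t\}}d\theta .
\]
Now $n$ is the outer normal of $\{u>t\}$. By the theorem of turning tangents, the outer boundary of each component of this set contributes $2\pi$ to the last integral, and each inner boundary contributes $-2\pi$. Therefore
\begin{equation}\label{turning}
\int_\gamma|dn|\le2\pi N(t).
\end{equation}

\emph{Step 3) The force.} For $0\le\tau\le t$, let
\[
S(\tau):=\int_0^\tau\sqrt{2(c-F(s))}\,ds .
\]
By \eqref{fF} we have $0\le S\le\sqrt{2L}\,t^2$. Along $\gamma$ we have $P=c$ and $|\nabla u|=S'(u)$, so that \eqref{DPhi} reads
\[
d\Phi=c\,dx-\nabla u\,du=c\,dx+n\,d\big(S(u)\big).
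\]
Integrating by parts along an arc of $\gamma$ from $A$ to $B$, we obtain
\[
\Phi(B)-\Phi(A)=c\,(B-A)+\Big[S(u)\,n\Big]_A^B-\int_A^BS(u)\,dn .
\]
The first term gives a positive contribution to $J(A,B)$. The other two are estimated by the bound on $S$ and by \eqref{turning}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: main 1}]
If $u$ is radial, then $N(t)=1$ for small $t$, which gives ($ii$). Moreover $P$ decreases to $0$ as a function of the radius $r$, and $(r^2P)'=2rF(u)$. So the integrals of $F(u)$ over discs centred at the centre of symmetry are bounded from below. A change of centre produces an error $o(R)$, and ($iii$) follows. Conversely, ($iii$) implies ($i$) by Corollary~\ref{cor: force}($b$).

Finally, let $u$ be nonradial. By Lemma~\ref{lem: F1}, (F1) fails. We apply Lemma~\ref{lem: curve} with the disc $K_*$ of Corollary~\ref{cor: force}($a$) and with regular values $c_j\to0^+$. We obtain regular values $t_j\to0^+$ of $u$ such that
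\[
\sqrt{2L}\;t_j^2\big(2+2\pi N(t_j)\big)\ge\delta .
\]
Hence ($ii$) fails.
\end{proof}

\section{Radial symmetry of all solutions}\label{sec: main 2}

To treat (F3) we need a bound on the components of the superlevel sets. It is obtained by sliding a compactly supported subsolution, in the spirit of \cite{CS}.

\begin{lemma}\label{lem: diam}
Let $0<\tau<\min\{a_*,\max u\}$ be such that $p:=F^*(\tau)>0$, and let $t>t_{p/2}$. Then each component of $\{u>t\}$ has diameter at most $22\,\tau\|F\|_\tau^{1/2}/p$.
\end{lemma}

\begin{proof}
\emph{Step 1) A subsolution.} Note that $t_{p/2}<\tau$. For $b\in(0,p/4)$, let
\[
V_b(s):=b+\frac{p\,s}{4\tau}-F(s).
\]
Then $V_b(0)>0>V_b(t_{p/2})$. Let $h_b\in(0,t_{p/2})$ be the first zero of $V_b$. Since $V_b'(h_b)\le0$, we have $f(h_b)>0$. Put $\ell_b:=\int_0^{h_b}(2V_b)^{-1/2}\,ds$. Integrating first in $b$, we find
\[
\int_0^{p/4}\ell_b\,db\le\tau\sqrt{p/2}.
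\]
So we can fix $b$ with $\ell_b\le3\tau/\sqrt p$. We set
\[
r_1:=8\tau\|F\|_\tau^{1/2}/p,\qquad R:=r_1+\ell_b\le11\,\tau\|F\|_\tau^{1/2}/p .
\]
Let $z$ be the radial function equal to $h_b$ in $B_{r_1}$ and to $0$ outside $B_R$, which decreases strictly on $(r_1,R)$ according to $z'=-\sqrt{2V_b(z)}$. It is continuous in $\R^2$ and of class $\mathcal C^{1,1}$ in $B_R$. On $(r_1,R)$ we have $|z'|\le2\|F\|_\tau^{1/2}$, and so
\[
\Delta z+f(z)=\frac p{4\tau}-\frac{|z'|}r\ge0 .
\]
Thus $z$ is a subsolution in $B_R$, and $0\le z<\min\{t,a_*\}$.

\emph{Step 2) Sliding.} Suppose that a component of $\{u>t\}$ has diameter larger than $2R$. In suitable coordinates, it contains a polygonal path $\sigma$ crossing the strip $\{|x_1|\le R\}$. Let $D$ be the component of $\{|x_1|<R\}\setminus\sigma$ which is unbounded from above; it is bounded from below. Let $z^s(x):=z(x_1,x_2-s)$. The continuous function
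\[
s\mapsto\max_{\overline D}\,\frac{z^s}u
\]
vanishes for very negative $s$ and tends to $+\infty$ as $s\to+\infty$. We choose $s$ at which it equals $1$, and write $B:=B_R((0,s))$.

Then $z^s\le u$ in $\overline D$, with equality at some point. The inequality is strict on $\sigma$ and outside $B$, so this point lies in a component $D'$ of $D\cap B$. All contact points belong to $\Omega$, since $z<a_*$. By the strong maximum principle, the contact set is open and closed in $D'$. Hence $u=z^s$ on $\pa D'\subset\sigma\cup\pa B$, a contradiction.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: main 2}]
Case (F1) is Lemma~\ref{lem: F1}. In case (F2) we have $F(u)\ge0$ outside a compact set, so condition ($iii$) of Theorem~\ref{thm: main 1} holds.

Assume (F3), and suppose that $u$ is not radial. Let $\delta$ and $K_*$ be as in Corollary~\ref{cor: force}, let $0<\tau<\min_{K_*}u$, and set $p:=F^*(\tau)$. By Sard's theorem there is a regular value $t\in(t_{p/2},\tau)$ of $u$ with $F(t)>0$. Let $\Gamma$ be the outer boundary of the component of $\{u>t\}$ containing $K_*$. By Lemma~\ref{lem: diam},
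\[
\Gamma\subset\overline{B_d},\qquad d:=22\,\tau\|F\|_\tau^{1/2}/p .
\]
Along $\Gamma$ we have $d\Phi=\big(F(t)+\frac12|\nabla u|^2\big)dx$. Since $F(t)>0$, Corollary~\ref{cor: force}($a$) and \eqref{grad} give
\[
\delta\le\frac12\int_\Gamma|\nabla u|^2\,d\Ha^1\le\frac{C_0\tau}2\int_\Gamma|\nabla u|\,d\Ha^1 .
\]
On the other hand, for every $\varphi\in\mathcal C_c^\infty(\R^2)$,
\[
\int_{\{u=t\}}\varphi\,|\nabla u|\,d\Ha^1=-\int_{\R^2}\min\{u,t\}\,\Delta\varphi-\int_{\{u<t\}}f(u)\,\varphi .
\]
We take $0\le\varphi\le1$ supported in $B_{2d}$, equal to $1$ in $B_d$, with $|\Delta\varphi|\le C/d^2$. It follows that $\int_\Gamma|\nabla u|\le C(\tau+\|f\|_\tau d^2)$, and therefore
\[
\delta\le C\Big(\tau^2+\frac{\tau^3\,\|f\|_\tau\,\|F\|_\tau}{F^*(\tau)^2}\Big),
\]
with $C$ independent of $\tau$. This contradicts (F3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: model 1} and~\ref{thm: model 2}]
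Each component of $\{u>t\}$ contains one of the sets $G_i$ or a local maximum point of $u$ in $\Omega$. So under the first alternative $N(t)$ is bounded, and Theorem~\ref{thm: main 1} applies. The second alternative is covered by Theorem~\ref{thm: main 2}.
\end{proof}

\section{Existence results}\label{sec: existence}

We finally check that there are solutions in situations where \eqref{mono} fails.

\begin{proposition}\label{prop: existence}
Let $g\in\mathcal C^\infty(\R)\cap L^1(\R)$ be odd and positive on $(0,+\infty)$, with $g'(0)>0$ and $|g'|+|g''|\le Cg$ on $[1,+\infty)$. Set $U(r):=\int_r^{+\infty}g$. Then there is a Lipschitz function $f$ such that $U(|x|)$ solves \eqref{pb} in the plane, and outside any disc centred at the origin. Moreover,
\begin{equation}\label{fFU}
f(U(r))=g'(r)+\frac{g(r)}r,\qquad F(U(r))=\int_r^{+\infty}\frac{g(s)^2}s\,ds-\frac{g(r)^2}2 .
\end{equation}
\end{proposition}

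\begin{proof}
Since $U$ is strictly decreasing, the first formula defines $f$ on $(0,U(0)]$, and the equation holds. The derivative of $g'+g/r$ is smooth and odd, so it is $O(g)$ near $0$. It is $O(g)$ on $[1,+\infty)$ by assumption. Hence $f$ has bounded derivative and extends to a Lipschitz function on $[0,+\infty)$. The two sides of the second formula have the same derivative and vanish at infinity.
\end{proof}

Let $R_1\ge1$ and $R_{j+1}\ge4R_j$, and take
\[
g(r)=\tanh r\,\sum_{j\ge1}2^{-j}\Big(\frac1{\cosh(r-R_j)}+\frac1{\cosh(r+R_j)}\Big).
\]
Then $U(R_j)\ge c\,2^{-j}$, so the decay can be made arbitrarily slow. The Dirichlet energy is at least $c\sum_j4^{-j}R_j=+\infty$. Evaluating \eqref{fFU} at $r=R_j\pm1$ shows that $f$ changes sign infinitely often near $0$. Theorem~\ref{thm: main 1} applies to these nonlinearities.

If $g(r)=e^{-r-2\sin r}$ for large $r$, then $f$ again changes sign infinitely often. The integral in \eqref{fFU} is $O(g(r)^2/r)$, so (F1) holds.

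Finally, let $g(r)=r^{-2}e^{\kappa\sin\log r}$ for large $r$. Then $rU$, $r^3f(U)$ and $r^4F(U)$ are periodic functions of $\log r$. If $\kappa$ is large, the last one is negative where $\sin\log r=1$ and positive where $\sin\log r=-1$. Thus $F$ changes sign infinitely often near $0$, and (F3) holds, the quotient being $O(t^2)$.

\begin{thebibliography}{99}

\bibitem{AftBus} A. Aftalion and J. Busca, \emph{Radial symmetry of overdetermined boundary-value problems in exterior domains}, Arch. Ration. Mech. Anal. 143 (1998).

\bibitem{AC} L. Ambrosio and X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000).

\bibitem{AvilaBrock} A. I. \'Avila and F. Brock, \emph{A unified approach to symmetry for semilinear equations associated to the Laplacian in $\R^N$}, arXiv:1903.08626.

\bibitem{Brock} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

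\bibitem{Brock2} F. Brock, \emph{Symmetry for a general class of overdetermined elliptic problems}, arXiv:1512.05126.

\bibitem{CWZ} D. Cao, J. Wei and W. Zhan, \emph{Symmetry in Serrin-type overdetermined problems}, arXiv:2506.02423.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

\bibitem{CS} Ph. Cl\'ement and G. Sweers, \emph{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987).

\bibitem{DER} F. De Regibus, F. Esposito and D. Ruiz, \emph{Rigidity results for finite energy solutions to the stationary 2D Euler equations}, preprint, 2025.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Farina} A. Farina, \emph{One-dimensional symmetry for solutions of quasilinear equations in $\R^2$}, Boll. Unione Mat. Ital. Sez. B (8) 6 (2003).

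\bibitem{FMR} A. Farina, A. Malchiodi and M. Rizzi, \emph{Symmetry properties of some solutions to some semilinear elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016).

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7a, Academic Press, 1981.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gui} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008).

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, preprint, 2024.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Circular flows for the Euler equations in two-dimensional annular domains, and related free boundary problems}, J. Eur. Math. Soc. 25 (2023).

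\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{Li} C. Li, \emph{Monotonicity and symmetry of solutions of fully nonlinear elliptic equations on unbounded domains}, Comm. Partial Differential Equations 16 (1991).

\bibitem{LiNi} Y. Li and W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993).

\bibitem{Reichel} W. Reichel, \emph{Radial symmetry for elliptic boundary-value problems on exterior domains}, Arch. Ration. Mech. Anal. 137 (1997).

\bibitem{Serrin} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Ration. Mech. Anal. 43 (1971).

\bibitem{Sirakov} B. Sirakov, \emph{Symmetry for exterior elliptic problems and two conjectures in potential theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

\bibitem{Smyrnelis} P. Smyrnelis, \emph{Gradient estimates for semilinear elliptic systems and other related results}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015).

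\bibitem{SV} N. Soave and E. Valdinoci, \emph{Overdetermined problems for the fractional Laplacian in exterior and annular sets}, J. Anal. Math. 137 (2019); arXiv:1412.5074.

\end{thebibliography}

\end{document}
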